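\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sing}{Sing}
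\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{\textbf{O'Grady's tenfolds are not finite quotients}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The deformation types $\mathrm{K}3^{[n]}$, $\mathrm{Kum}^n$ and $\OG6$ all contain hyper-K\"ahler manifolds that are birational to a non-trivial finite quotient of a manifold with trivial canonical bundle. We prove that the remaining known type, $\OG10$, contains no such projective manifold. No hypothesis is made on the group, on the manifold on which it acts, or on the Picard rank. We first show that the smooth locus of any birational contraction of a manifold of $\OG10$-type has finite abelian algebraic fundamental group, and we compute this group. It follows that all these contractions are irreducible symplectic varieties. We then attach a binary code to a hypothetical quotient presentation. The Riemann--Roch theorem forces this code to have length $22$ or $23$, whereas its length is at most $21$ by the signature of the Beauville--Bogomolov lattice.
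\end{abstract}

\tableofcontents

\section{Introduction}

Some of the oldest K3 surfaces are quotients: a Kummer surface is obtained by dividing an abelian surface by $\pm1$ and resolving the sixteen nodes. In 1975, Nikulin \cite{Nikulin} explained how to detect the quotient on the K3 surface alone. Given disjoint smooth rational curves on a K3 surface, the subsets whose sum is divisible by $2$ form a binary code. Each word defines a double cover, and the classification of surfaces leaves so few possibilities for these covers that the code can be determined.

In higher dimension, finite quotients remain a basic source of hyper-K\"ahler manifolds. Let $Y$ be a projective hyper-K\"ahler manifold. By a \emph{Galois cover} of $Y$ we mean a dominant rational map
\[
f\colon X\dashrightarrow Y,
\]
where $X$ is a complex projective manifold with trivial canonical bundle and $\CC(X)/\CC(Y)$ is a finite Galois extension. Equivalently, $Y$ is birational to the quotient of $X$ by a finite group $G$ of birational automorphisms. The cover is \emph{trivial} if $G=1$. After changing the birational models of $X$ and $Y$, every Galois cover fits into a diagram
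\begin{equation}\label{diag:cover}
\begin{tikzcd}
X \arrow[swap]{d}{\psi} \arrow[dashed]{r}{f} & Y \arrow{d}{\phi}\\
\bX \arrow{r}{\pi} & \bY=\bX/G
\end{tikzcd}
\end{equation}
in which $\psi$ and $\phi$ are crepant resolutions (Lemma \ref{lem:models}). This paper settles the question of which known deformation types have projective members with a non-trivial Galois cover.

\subsection{Known Galois covers}

\subsubsection*{Beauville's series}
The Hilbert scheme $S^{[n]}$ of a K3 surface resolves $S^n/\mathfrak S_n$, and the generalized Kummer variety of an abelian surface $A$ resolves $A^n/\mathfrak S_{n+1}$ \cite{Beauville}. These two series have Galois covers by construction.

\subsubsection*{Dimensions four and six}
Fujiki \cite{Fujiki83} found an action of $(\ZZ/2\ZZ)^4$ on fourfolds of $\mathrm{K}3^{[2]}$-type whose quotient has a hyper-K\"ahler resolution; see \cite{BGMM} for a systematic study of quotients by induced automorphisms. Floccari \cite{Floccari} showed that every sixfold of $\mathrm{Kum}^3$-type is a cover with group $(\ZZ/2\ZZ)^5$ of a sixfold of $\mathrm{K}3^{[3]}$-type. Floccari and Fu \cite{FF} characterized the targets by a configuration of sixteen exceptional divisors. Mongardi, Rapagnetta and Sacc\`a \cite{MRS} proved that O'Grady's sixfold is the quotient of a sixfold of $\mathrm{K}3^{[3]}$-type by a birational involution, and deduced its Hodge numbers.

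\subsubsection*{O'Grady's tenfold}
No such description is known for the manifolds of $\OG10$-type \cite{OGrady}. The double cover of \cite{MRS} exists because the exceptional divisor of O'Grady's six-dimensional resolution is divisible by $2$, and the corresponding divisor in dimension ten is primitive \cite{Rapagnetta}. This excludes only one candidate. The $\OG10$-lattice has $21$ negative directions, so special members of the family carry large configurations of exceptional divisors, along which a cover could ramify. Nor is there a shortage of candidate actions: Carini \cite{Carini} studies symplectic involutions with fixed loci of codimension $2$ in all even dimensions from $4$ to $20$, although the terminalizations of his quotients are singular. General restrictions on Galois covers of hyper-K\"ahler manifolds were obtained by Verni \cite{Verni}. To our knowledge, the existence of a non-trivial Galois cover in the $\OG10$ deformation class has remained open.

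\subsection{Results}

\begin{maintheorem}[Galois covers, Section \ref{subsec:proofMain}]\label{thm:main}
Every Galois cover of a projective hyper-K\"ahler manifold of $\OG10$-type is trivial.
\end{maintheorem}

Thus $\OG10$ is the only known deformation type without a non-trivial Galois cover. In particular, the constructions of \cite{MRS} and \cite{Floccari} have no analog with a target of $\OG10$-type.

\begin{example}
The Galois hypothesis cannot be removed. Let $S$ be a K3 surface with $\operatorname{Pic}(S)=\ZZ H$ and $H^2=2$. Squaring line bundles on the curves of $|2H|$ defines a rational map of degree $2^{10}$ from the moduli space $M_S(0,2H,1)$, which is of $\mathrm{K}3^{[5]}$-type, to $M_S(0,2H,6)$, which has a resolution of $\OG10$-type.
\end{example}

The first step of the proof determines all covers branched along exceptional divisors, with no condition on their singularities. Recall that a projective symplectic variety is \emph{irreducible symplectic} if, on each of its finite quasi-\'etale covers, the algebra of reflexive forms is generated by the symplectic form.

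\begin{maintheorem}[Contractions, Theorem \ref{thm:abelian} and Corollary \ref{cor:irreducible}]\label{thm:intro-pi1}
Let $Y$ be a projective manifold of $\OG10$-type and $\phi\colon Y\to\bY$ a birational morphism onto a normal projective variety. Let $R\subset H^2(Y,\ZZ)$ be the lattice spanned by the exceptional prime divisors of $\phi$, and $N$ its saturation.
\begin{enumerate}[label=(\roman*)]
\item The profinite completion of $\pi_1(\bY_\reg)$ is the finite abelian group $\Hom(N/R,\CC^*)$.
\item $\bY$ is an irreducible symplectic variety.
\end{enumerate}
\end{maintheorem}

Both statements fail for the Hilbert--Chow morphism $S^{[5]}\to S^{(5)}$, although $S^{[5]}$ has the same Riemann--Roch polynomial as $Y$.

\subsection{Method}

\subsubsection*{Fundamental groups}
Theorem \ref{thm:intro-pi1} uses the argument developed by Abhyankar \cite{Abhyankar}, Fulton \cite{Fulton} and Nori \cite{Nori} for Zariski's problem. If a branch divisor is positive and mildly singular, its preimage is irreducible, so its inertia is central. An exceptional divisor $E$ is negative for the Beauville--Bogomolov form. We show that, on a non-projective deformation, there are nevertheless nef classes $\omega$ for which $E^2\cdot\omega^8$ is positive and dominates the intersections of $E$ with all the other branch divisors.

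\subsubsection*{Codes}
Once $G$ is known to be abelian, the cover is described by the code $N/R$, as in \cite{Nikulin} and \cite{FF}. We do not classify the singularities of $\bX$. Instead, we use two consequences of the smoothness of $X$: Weil divisors on $\bY$ become Cartier on $\bX$, and the Riemann--Roch polynomial of $X$ has a symmetry. The second shows that the code is binary. The first shows that any five of its coordinates are independent. A moment computation in the style of Delsarte \cite{Delsarte} then gives the contradiction.

The classification of hyper-K\"ahler manifolds with $b_2\geq5$ announced in \cite{EM} is not used.

\section{Contractions of O'Grady's tenfolds}

From now on, a \emph{tenfold} is a hyper-K\"ahler manifold of $\OG10$-type. It is projective unless it is introduced as a deformation.

\subsection{Numerical invariants}\label{subsec:numerical}

Let $Y$ be a tenfold, $\Lambda=H^2(Y,\ZZ)$, and $q$ the Beauville--Bogomolov form. By \cite{Rapagnetta},
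\[
\Lambda\simeq \mathrm U^{\oplus3}\oplus E_8(-1)^{\oplus2}\oplus A_2(-1),\qquad \int_Y\alpha^{10}=945\,q(\alpha)^5.
\]
Polarizing the second formula gives
\begin{equation}\label{eq:fujiki}
\int_Y\beta\,\gamma\,\alpha^8=105\,q(\alpha)^3\bigl(q(\alpha)\,q(\beta,\gamma)+8\,q(\alpha,\beta)\,q(\alpha,\gamma)\bigr).
\end{equation}
We regard curve classes as elements of $\Lambda^\vee\subset\Lambda_\QQ$. The group $\Lambda^\vee/\Lambda$ has order $3$, and $q\equiv-\tfrac23\pmod{2\ZZ}$ on $\Lambda^\vee\setminus\Lambda$. We also use the following facts.
\begin{itemize}
\item For a line bundle $L$ we have $\chi(Y,L)=P(q(L))$, where $P(x)=\binom{x/2+6}{5}$ \cite{RiosOrtiz}.
\item We have $b_4(Y)=300$ \cite{dCRS}, so that $H^4(Y,\QQ)=\Sym^2\Lambda_\QQ$.
\item The monodromy group of $Y$ is $\mathrm O^+(\Lambda)$ \cite{Onorati}.
\item If $r\in\NS(Y)$ and $q(r)=-2$, then $r$ or $-r$ is effective \cite[\S3]{MO}.
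\end{itemize}

\begin{lemma}\label{lem:c2}
Let $q^\vee\in\Sym^2\Lambda_\QQ$ be the dual of $q$. Then $c_2(Y)=\tfrac32q^\vee$.
\end{lemma}
\begin{proof}
The class $c_2(Y)$ is monodromy invariant, hence a multiple of $q^\vee$. By \eqref{eq:fujiki}, $\int q^\vee\alpha^8=105\,(24+8)\,q(\alpha)^4=3360\,q(\alpha)^4$. The coefficient of $x^4$ in $P$ is $1/96$, so Riemann--Roch gives $\int c_2\,\alpha^8=\frac{12\cdot8!}{96}\,q(\alpha)^4=5040\,q(\alpha)^4$.
\end{proof}

\subsection{Exceptional divisors}\label{subsec:exceptional}

A \emph{contraction} is a birational morphism $\phi\colon Y\to\bY$ from a tenfold onto a normal projective variety. We recall two general results.
\begin{enumerate}[label=(\alph*)]
\item The morphism $\phi$ is semismall, and $\bY$ has a finite stratification by smooth symplectic leaves. Along the leaves of dimension $8$, it is analytically the product of a rational double point with $\CC^8$, and $\phi$ is the minimal resolution. A terminal symplectic variety is smooth in codimension $3$. See \cite{Kaledin}.
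\item Birational $\QQ$-factorial terminal projective symplectic varieties are connected by flops \cite{Kawamata}, and these flops preserve smoothness \cite{NamikawaQ}. Birational hyper-K\"ahler manifolds are deformation equivalent \cite{Huy99}. Hence every $\QQ$-factorial terminal minimal model of a tenfold is a tenfold.
\end{enumerate}

\begin{notation}
For a contraction $\phi$, we write $E_a$ for the exceptional prime divisors, $R\subset\Lambda$ for their span, and $N$ for the saturation of $R$. We fix the pull-back $h$ of an ample class on $\bY$. The lattice $R$ is orthogonal to $h$ and of type $(1,1)$. It is therefore negative definite, and
\begin{equation}\label{eq:rank}
\rk R\leq21.
\end{equation}
If $\bY$ is $\QQ$-factorial, then $Y\setminus\bigcup_aE_a=\bY_\reg$, and the contracted curves are those with class in $R_\QQ$.
\end{notation}

The next lemma is a special case of results of Markman \cite{Markman}.

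\begin{lemma}\label{lem:fibre}
Let $E$ be an exceptional prime divisor of $\phi$, and $\ell$ a component of the general fibre of $E\to\phi(E)$. Then $q(E)=-2s$ with $s\in\{1,3\}$, and $\ell=E/s$ in $\Lambda^\vee$. Moreover, $E$ is smooth over a general point of $\phi(E)$.
\end{lemma}
\begin{proof}
By (a), $\dim\phi(E)=8$. The components of the general fibre are $(-2)$-curves of the transversal surface, and monodromy permutes them transitively. So $E\cdot h^8$ is a positive multiple of $\ell$, and \eqref{eq:fujiki} shows that $\ell$ is a positive multiple of $E$. Thus $E\cdot\ell<0$. This number equals $-2$ plus the number of other components of the fibre that meet $\ell$. If it were $-1$, we would get $q(\ell)=1/q(E)\notin\frac23\ZZ$. Hence the components are disjoint and $\ell=-2E/q(E)$. Finally, $q(\ell)=4/q(E)\in\frac23\ZZ$ forces $q(E)\in\{-2,-6\}$.
\end{proof}

\begin{lemma}\label{lem:nef}
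Let $\alpha\in\NS(Y)_\QQ$ satisfy $q(\alpha,E_a)\geq0$ for all $a$. After a sequence of flops over $\bY$, the class $\alpha$ is nef over $\bY$.
\end{lemma}
\begin{proof}
Since $\phi$ is birational and $K_Y=0$, there is a terminating $\alpha$-minimal model program over $\bY$ \cite{BCHM}. A divisorial step would contract some $E_a$. By Lemma \ref{lem:fibre}, its extremal ray would be spanned by $E_a$, on which $\alpha$ is non-negative. So all steps are flops.
\end{proof}

\subsection{Deformations}

As in \cite[\S7]{FF}, we deform a contraction along the locus where its exceptional divisors remain algebraic.

\begin{lemma}\label{lem:deform}
Assume that $\bY$ is $\QQ$-factorial. Let $B$ be a sufficiently small ball around the origin in the locus of the Kuranishi space of $Y$ where $R$ is of type $(1,1)$. Then $\phi$ extends to a family $\phi_t\colon Y_t\to\bY_t$, $t\in B$, with the following properties.
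\begin{enumerate}[label=(\roman*)]
\item Locally on the target, the family is the product of $\phi$ with $B$.
\item The spaces $(\bY_t)_\reg$ form a topologically trivial family.
\item If $Y_t$ is projective, so is $\bY_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Proposition 4.5]{BL}, $\phi$ extends to a morphism $\mathcal Y\to\overline{\mathcal Y}$ over $B$, where $\overline{\mathcal Y}$ is a locally trivial deformation of $\bY$. Such a deformation is real analytically trivial \cite{AV}, which gives (ii). Its fibres near the origin are K\"ahler with rational singularities, hence projective when they are Moishezon \cite{NamikawaExt,NamikawaProj}. This gives (iii).

Over a trivializing open set $U\times B$, both $\mathcal Y$ and $\phi^{-1}(U)\times B$ are crepant resolutions, so they are isomorphic in codimension one. In particular, the $E_a$ extend to $\mathcal Y$. Since $\bY$ is $\QQ$-factorial, some combination of the $E_a$ is $\phi$-ample. Its extension is relatively ample on both resolutions, which are therefore isomorphic.
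\end{proof}

\section{Singularities of exceptional divisors}

The following proposition is the property of tenfolds that rules out non-abelian covers. It fails for the Hilbert--Chow divisor of $S^{[5]}$.

\begin{proposition}\label{prop:normal}
Let $E\subset Y$ be an exceptional prime divisor of a contraction. Then $\dim\Sing E\leq7$.
\end{proposition}

The proof is given in Section \ref{subsec:proofNormal}. We first check that the statement does not depend on the birational model, and then examine one example for each value of $q(E)$.

\subsection{Flops}

\begin{lemma}\label{lem:flop}
The exceptional locus of a small contraction has dimension at most $7$. Consequently, a birational map between tenfolds is an isomorphism outside closed subsets of dimension at most $7$.
\end{lemma}
\begin{proof}
Suppose that the exceptional locus has a component $V$ of dimension $8$. The variety $\bY$ is terminal, so by (a), $\phi(V)$ is a six-dimensional component of $\Sing\bY$. Near a general point $p\in\phi(V)$, cut $\bY$ by six general functions $f_1,\dots,f_6$ vanishing at $p$. Their matrix of Poisson brackets is invertible near $p$. Hence their common zero locus in $Y$ is a smooth quasi-projective symplectic fourfold with trivial normal bundle, and $\phi$ restricts to a small contraction of it. By Wierzba and Wi\'sniewski \cite{WW}, the exceptional locus of such a contraction is a disjoint union of Lagrangian planes.

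Let $\Pi\simeq\PP^2$ be one of these planes and $\ell\in\Lambda^\vee$ the class of a line in it. From $c(T_Y|_\Pi)=c(T_\Pi)\,c(\Omega_\Pi)$ we get $c_2(Y)\cdot\Pi=-3$. On the other hand, $\alpha\beta\cdot\Pi=(\alpha\cdot\ell)(\beta\cdot\ell)$ for $\alpha,\beta\in\Lambda$, so $q^\vee\cdot\Pi=q(\ell)$. Lemma \ref{lem:c2} gives $q(\ell)=-2$. Therefore $\ell\in\NS(Y)$, and $\pm\ell$ is the class of an effective divisor $D$. Since $q(\ell,h)=0$, we have $D\cdot h^9=0$. So $\phi$ contracts $D$, a contradiction.

The second assertion follows from (b), applying the first to both sides of each flop.
\end{proof}

\subsection{The case of a Jacobian fibration}\label{subsec:example}

Let $S$ be a K3 surface with $\operatorname{Pic}(S)=\ZZ H$ and $H^2=2$. The moduli space $M=M_S(0,2H,0)\simeq M_S(0,2H,4)$ has a crepant resolution $\widetilde M$, which is a tenfold \cite{OGrady,LS,PR}.

\begin{example}\label{ex:sigma}
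The exceptional divisor $\widetilde\Sigma$ of $\widetilde M\to M$ has square $-6$ \cite{Rapagnetta,PR}. It lies over $\Sym^2M_S(0,H,0)$, and it is a $\PP^1$-bundle away from the diagonal. The diagonal has dimension $4$, so its preimage has dimension at most $7$. Hence $\dim\Sing\widetilde\Sigma\leq7$.
\end{example}

\begin{example}\label{ex:theta}
Let $\Theta$ be the pull-back to $\widetilde M$ of the determinantal divisor of sheaves having a section. Up to sign, its class corresponds to $v(\cO_S)=(1,0,1)$ under the Mukai isometry \cite{PR}, so $q(\Theta)=-2$. The general fibre of $\widetilde M\to|2H|$ is $J=\operatorname{Pic}^4(C)$ for a smooth curve $C$ of genus $5$. Every member of $|\Theta|$ restricts on a general fibre to the theta divisor $\theta=W_4(C)$. By the theorems of Riemann and Martens, $\dim\Sing\theta\leq2$.
\end{example}

\subsection{Proof of Proposition \ref{prop:normal}}\label{subsec:proofNormal}

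By \cite[Proposition 1.4]{Druel}, $E$ is the exceptional locus of an extremal divisorial contraction on some birational model of $Y$. By Lemma \ref{lem:flop}, we may work on this model, so that $R=\ZZ E$ and $\bY$ is $\QQ$-factorial.

Suppose that $\Sing E$ has a component $V$ of dimension $8$. By Lemma \ref{lem:deform}(i), $V$ deforms to a component of $\Sing E_t$ for every $t\in B$. Its class $\gamma\in\Sym^2\Lambda_\QQ$ is thus a Hodge class on all the $Y_t$. Hence $\gamma$ is invariant under $\mathrm{SO}(E^\perp)$, that is,
\[
\gamma=aE^2+b\,c_2(Y),\qquad a,b\in\QQ.
\]
By Lemma \ref{lem:fibre}, $V$ does not dominate $\phi(E)$, so $\gamma\cdot h^8=0$. As $\gamma\neq0$ and $c_2(Y)\cdot h^8\neq0$, we obtain $a\neq0$.

Consider the connected component of the marked moduli space containing $Y$. Let $\mathfrak M$ be the locus in it where $[E]$ is the class of a line bundle $L$ and pairs positively with some K\"ahler class. This is a connected, possibly non-Hausdorff, complex manifold \cite[\S5]{Markman}. Let $\mathfrak Z\subset\mathfrak M$ be the set of points at which some member of $|L|$ is singular along an effective cycle of class $\gamma$. The relative spaces of divisors and of cycles of given class are proper over the base \cite{Fujiki78}, so $\mathfrak Z$ is a closed analytic subset. It contains the open set $B$, hence $\mathfrak Z=\mathfrak M$.

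By Eichler's criterion, $\mathrm O^+(\Lambda)$ is transitive on the classes of square $-2$, and on the classes of square $-6$ lying in $3\Lambda^\vee$. So $\mathfrak M$ contains $(\widetilde M,\cO(\widetilde\Sigma))$ if $q(E)=-6$, and $(\widetilde M,\cO(\Theta))$ if $q(E)=-2$. The first case contradicts Example \ref{ex:sigma}, since $|\widetilde\Sigma|$ has a single member. In the second case, a member of $|\Theta|$ is singular along a cycle of class $\gamma$. The intersection of this cycle with a general fibre $J$ is empty or of dimension $3$, and it lies in $\Sing\theta$. By Example \ref{ex:theta} it is empty, so $\gamma|_J=0$. But $c_2(\widetilde M)|_J=0$, whence $\gamma|_J=a\theta^2\neq0$. This contradiction completes the proof. \qed

\section{Fundamental groups}

\subsection{Covers branched along exceptional divisors}

\begin{theorem}\label{thm:abelian}
For every contraction $\phi\colon Y\to\bY$, the profinite completion of $\pi_1(\bY_\reg)$ is isomorphic to $\Hom(N/R,\CC^*)$.
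\end{theorem}
\begin{proof}
Set $E=\bigcup_aE_a$. The open set $\bY_\reg\subset Y\setminus E$ has complement of codimension at least $2$, so the two spaces have the same fundamental group. This group does not change if we replace $\bY$ by a small $\QQ$-factorialization and $Y$ by a $\QQ$-factorial terminalization of the latter. We may thus assume that $\bY$ is $\QQ$-factorial.

Since $Y$ is simply connected, $\pi_1(Y\setminus E)$ is generated by the conjugates of the meridians of the $E_a$. Its abelianization is the cokernel of $H_2(Y,\ZZ)\to\Hom(R,\ZZ)$, which is dual to $N/R$. It remains to prove that the meridian of each $E_a$ is central in every finite quotient $G$ of $\pi_1(Y\setminus E)$.

\smallskip\noindent\emph{Step 1: a segment of nef classes.}
Fix $a$, and define $\varpi\in R_\QQ$ by $q(\varpi,E_b)=\delta_{ab}$. By Lemma \ref{lem:nef}, we may assume that $\varpi$ is $\phi$-nef. Take $B$ as in Lemma \ref{lem:deform} and let $t\in B$ be very general. Then $\NS(Y_t)=N$. By the properness of the relative cycle spaces, every curve in $Y_t$ specializes to an effective $1$-cycle in $Y$. The class of this cycle lies in $R_\QQ$, so $\phi$ contracts it. Thus $\varpi$ is non-negative on all curves of $Y_t$.

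Choose $\eta\in R^\perp\otimes\RR$ in the positive cone of $Y_t$, with $q(\eta)=-q(\varpi)$. For $0<\tau<1$, put
\[
\omega=\eta+\tau\varpi,\qquad\varepsilon=q(\omega)=(1-\tau^2)\,q(\eta).
\]
The class $\omega$ lies in the positive cone and is non-negative on all curves, so it is nef \cite[Proposition 3.2]{Huy03}. We keep the notation $E_b$ and $E$ for the deformed divisors on $Y_t$. By \eqref{eq:fujiki},
\begin{equation}\label{eq:asymptotics}
E_a^2\cdot\omega^8=840\,\tau^2\varepsilon^3+105\,q(E_a)\,\varepsilon^4,\qquad
E_a\cdot E_b\cdot\omega^8=105\,q(E_a,E_b)\,\varepsilon^4\quad(b\neq a).
\end{equation}
Let $\Delta=E_a\cap\Sing E$. By Proposition \ref{prop:normal} and Lemma \ref{lem:deform}(i), each eight-dimensional component $V$ of $\Delta$ is a component of some $E_a\cap E_b$ with $b\neq a$. Since $\omega$ is nef,
\begin{equation}\label{eq:small}
0\leq V\cdot\omega^8\leq E_a\cdot E_b\cdot\omega^8=O(\varepsilon^4)\qquad(\tau\to1).
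\end{equation}

\smallskip\noindent\emph{Step 2: the preimage of $E_a$ is irreducible.}
By Lemma \ref{lem:deform}(ii), $G$ defines a connected \'etale cover of $Y_t\setminus E$. Extend it to a finite normal cover of $Y_t$ and resolve the singularities, which lie over $\Sing E$. We obtain a morphism $\rho\colon Z\to Y_t$ from a connected compact K\"ahler manifold. Write
\[
\rho^*E_a=m(D_1+\dots+D_r)+F,
\]
where the $D_j$ are the prime divisors dominating $E_a$, each with the same degree $d$, and $\rho(F)\subset\Delta$.

Over $E_a\setminus\Delta$ the cover is locally given by $z\mapsto z^m$, so the $D_j$ are disjoint there. The cycles $D_i\cdot D_j$ for $i\neq j$ and $D_j\cdot F$ therefore map into $\Delta$. By \eqref{eq:small}, their products with $\rho^*\omega^8$ are $O(\varepsilon^4)$. The projection formula gives $D_j\cdot\rho^*E_a\cdot\rho^*\omega^8=d\,E_a^2\cdot\omega^8$. Together with \eqref{eq:asymptotics}, this yields
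\[
D_i\cdot D_j\cdot\rho^*\omega^8=\frac{840\,d}{m}\,\delta_{ij}\,\tau^2\varepsilon^3+O(\varepsilon^4).
\]
This matrix is positive definite for $\tau$ close to $1$. However, $\rho^*\omega$ is a limit of K\"ahler classes. By the Hodge index theorem, the form $(\alpha,\beta)\mapsto\alpha\cdot\beta\cdot\rho^*\omega^8$ on $H^{1,1}(Z,\RR)$ has at most one positive eigenvalue. Hence $r=1$.

The inertia group of $D_1$ is thus normal in $G$. It acts faithfully on the normal line of $D_1$, through a character that is invariant under conjugation. So it is central. It is generated by the image of the meridian of $E_a$.
\end{proof}

\subsection{Irreducibility}

\begin{corollary}\label{cor:irreducible}
For every contraction $\phi\colon Y\to\bY$, the variety $\bY$ is irreducible symplectic.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:abelian}, $\bY$ has a maximal quasi-\'etale cover $W$, and its Galois group $G$ is abelian. The decomposition theorem \cite[Theorem 1.5]{HP} shows that $W=W_1\times\dots\times W_r$ is a product of irreducible symplectic varieties; an abelian factor would contradict maximality. It suffices to prove that $r=1$.

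Write the symplectic form of $W$ as $\sigma_1+\dots+\sigma_r$. Up to scalars, the $\sigma_j$ are the non-zero reflexive $2$-forms whose kernel is maximal for inclusion. So $G$ permutes them, and permutes the projections to the $W_j$ accordingly. The permutation action is transitive because $h^{2,0}(Y)=1$.

The group $G$ is generated by meridians. The meridian of $E_a$ fixes pointwise a subvariety of codimension $2$, lying over $\phi(E_a)$. Such an element either preserves every factor, or exchanges two factors of dimension $2$ and preserves the others. If $r>1$, then $r=5$, and the image of $G$ in $\mathfrak S_5$ is transitive and generated by transpositions. It is then all of $\mathfrak S_5$, which is absurd.
\end{proof}

\section{The code of a Galois cover}

\subsection{Statement of results}

Let $f\colon X\dashrightarrow Y$ be a Galois cover of a tenfold, with group $G$.

\begin{lemma}\label{lem:models}
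After replacing $X$ and $Y$ by other smooth minimal models, there is a diagram \eqref{diag:cover} in which $\bX$ is terminal, $\psi$ is a small resolution, $\pi$ is quasi-\'etale, and $\phi$ is a contraction with $\QQ$-factorial target. Moreover, $X$ is hyper-K\"ahler and $G\simeq\Hom(N/R,\CC^*)$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the symplectic form of $Y$. The non-zero section $f^*\sigma^5$ of $K_X$ vanishes nowhere, so $f^*\sigma$ is a $G$-invariant symplectic form. The elements of $G$ are isomorphisms in codimension one.

For a very ample divisor $A$ on $X$, the divisor $A'=\sum_{g\in G}g^*A$ is big and $G$-invariant. Its section ring is finitely generated \cite{BCHM}, and $G$ acts regularly on its $\operatorname{Proj}$, which we call $\bX$. The system $|A'|$ embeds the complement of a closed subset of codimension at least $2$. Hence the birational contraction $X\dashrightarrow\bX$ is an isomorphism in codimension one, and $\bX$ is terminal with $K_{\bX}=0$.

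Since $G$ preserves the volume form, $\bX\to\bY=\bX/G$ is quasi-\'etale, and $\bY$ is canonical with $K_{\bY}=0$. Replace $\bY$ by a small $\QQ$-factorialization and $\bX$ by its normalization in $\CC(X)$. By (b), the $\QQ$-factorial terminalizations of $\bX$ and $\bY$ are smooth. This gives the diagram.

By Corollary \ref{cor:irreducible}, the holomorphic forms on every finite \'etale cover of $X$ are generated by the symplectic form. So all these covers have $\chi(\cO)=6$, and they are trivial. By the Beauville--Bogomolov decomposition, $X$ is hyper-K\"ahler. Finally, $\pi^{-1}(\bY_\reg)$ is \'etale over $\bY_\reg$ by purity. It is simply connected, because its complement in $X$ has codimension at least $2$. Hence $G=\pi_1(\bY_\reg)$, and Theorem \ref{thm:abelian} applies.
\end{proof}

Let $F_1,\dots,F_k$ be the eight-dimensional leaves of $\bY$. Since $\bX$ is smooth in codimension $2$, the transversal singularity along $F_i$ is $\CC^2/K_i$ for a subgroup $K_i\subset G$. Being an abelian subgroup of $\mathrm{SL}_2(\CC)$, the group $K_i$ is cyclic, say of order $m_i\geq2$. The meridians of the $m_i-1$ exceptional curves of its resolution are the non-trivial elements of $K_i$. They are pairwise non-conjugate in $G$, so these curves lie in distinct prime divisors. Over $F_i$ we thus have a chain of divisors $E_{i,1},\dots,E_{i,m_i-1}$, with fibres $\ell_{i,a}$. By Lemma \ref{lem:fibre} and the symmetry of $q$, the divisors of one chain have the same square $-2s_i$, where $s_i\in\{1,3\}$. Therefore
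\[
R\simeq\bigoplus_{i=1}^kA_{m_i-1}(-s_i).
\]

\begin{notation}\label{not:code}
Let $\mathcal A=\prod_{i=1}^k\ZZ/m_i\ZZ$. Define a homomorphism $c\colon\Lambda\to\mathcal A$ and a function $w\colon\mathcal A\to\QQ$ by
\[
c_i(y)=\sum_aa\,(y\cdot\ell_{i,a}),\qquad
w(\nu)=\sum_{i=1}^ks_i\,\frac{\nu_i(m_i-\nu_i)}{m_i}\quad(0\leq\nu_i<m_i).
\]
We put $\Omega=c(\Lambda)$ and $C=c(N)$, and call $C$ the \emph{code} of the cover. The mean of a function $u$ on a finite set $T$ is written $\langle u\rangle_T$.
\end{notation}

The map $c$ vanishes on $R$. Each $y\in\Lambda$ is congruent modulo $R$ to a unique $\tilde y$ with $\tilde y\cdot\ell_{i,a}=\delta_{a,c_i(y)}$ for all $i,a$. If $\bar y$ denotes the orthogonal projection of $y$ to $R_\QQ^\perp$, inverting the Cartan matrices gives
\begin{equation}\label{eq:norm}
q(\tilde y)=q(\bar y)-w(c(y)).
\end{equation}
In particular, $c$ identifies $N/R$ with $C$.

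\begin{proposition}\label{prop:moments}
The code $C$ surjects onto each factor of $\mathcal A$, and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $0\leq j\leq5$, the mean of $w^j$ is the same on all cosets of $C$ in $\Omega$.
\item The third central moment $\bigl\langle(w-\langle w\rangle_C)^3\bigr\rangle_C$ vanishes.
\end{enumerate}
\end{proposition}

We prove this in Section \ref{subsec:proofMoments}, and deduce Theorem \ref{thm:main} in Section \ref{subsec:proofMain}.

\subsection{Riemann--Roch for Weil divisors}

Let $B$ be as in Lemma \ref{lem:deform}. The \'etale $G$-cover of $\bY_\reg$ extends to the family of smooth loci. By normalization, we obtain quasi-\'etale $G$-covers $\pi_t\colon\bX_t\to\bY_t$. In a local trivialization of the family $\bY_t$, the cover is constant. So every analytic germ of $\bX_t$ is isomorphic to a germ of $\bX$.

Suppose that $Y_t$ is projective. The class group of $\bY_t$ is $\NS(Y_t)/R$, and its torsion subgroup is $N/R$. For $y\in\NS(Y_t)$, let $\cO_{\bY_t}(y)$ be the corresponding reflexive sheaf of rank one.

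\begin{lemma}\label{lem:weilRR}
We have $\chi(\bY_t,\cO_{\bY_t}(y))=P\bigl(q(\bar y)-w(c(y))\bigr)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:nef}, we may assume that the line bundle $L$ of class $\tilde y$ is $\phi_t$-nef. Then $R^j\phi_{t*}L=0$ for $j>0$, by relative Kawamata--Viehweg vanishing.

On the minimal resolution of an $A_{m-1}$-singularity, consider a line bundle which has degree $1$ on at most one exceptional curve and degree $0$ on the others. Its direct image is reflexive \cite{ArtinVerdier}. Hence the local sections of $\cO_{\bY_t}(y)$ extend, as sections of $L$, across the general point of each exceptional divisor, and so they extend everywhere. Thus $\phi_{t*}L=\cO_{\bY_t}(y)$, and the lemma follows from \eqref{eq:norm}.
\end{proof}

\begin{lemma}\label{lem:cartier}
The reflexive pull-back $\mathcal L_y$ of $\cO_{\bY_t}(y)$ to $\bX_t$ is invertible, and for all $n\in\ZZ$,
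\begin{equation}\label{eq:chi}
\chi(\bX_t,\mathcal L_y^{\otimes n})=\sum_{\nu\in C}P\bigl(n^2q(\bar y)-w(n\,c(y)+\nu)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Every point of $\bX$ has arbitrarily small neighbourhoods $U$ for which $\psi^{-1}(U)$ is simply connected \cite{Takayama}. As $X$ is smooth and $\psi$ is small, $U_\reg$ is simply connected as well. The same property holds on $\bX_t$, which has the same germs.

The class $\bar y$ is trivial on the curves contracted by $\phi_t$, so $\cO_{\bY_t}(y)$ is $\QQ$-Cartier by the base point free theorem. On $U_\reg$, the sheaf $\mathcal L_y$ is therefore a line bundle of finite order. It defines a cyclic \'etale cover of $U_\reg$, which must be trivial. Hence $\mathcal L_y$ is trivial on $U_\reg$, and so on $U$.

The sheaf $\pi_{t*}\cO_{\bX_t}$ is the sum of $|G|$ eigensheaves. They are reflexive of rank one and of finite order in the class group, and they are pairwise non-isomorphic because $\bX_t$ is connected. Since $|G|=|N/R|$, we get
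\begin{equation}\label{eq:eigen}
\pi_{t*}\mathcal L_y^{\otimes n}\simeq\bigoplus_{z\in N/R}\cO_{\bY_t}(ny+z).
\end{equation}
Now apply Lemma \ref{lem:weilRR}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:moments}}\label{subsec:proofMoments}

Near a general point of $F_i$, every character of $K_i$ occurs in $\pi_*\cO_{\bX}$. The coordinate $c_i$ records the class in the local class group, so \eqref{eq:eigen} shows that $C$ surjects onto $\ZZ/m_i\ZZ$.

\smallskip
(i) Let $y\in\Lambda$. Replacing $y$ by $y+jh$ does not change $c(y)$. For $j\gg0$, it makes $q(\bar y)$ positive and brings the line spanned by $\bar y$ arbitrarily close to that of $h$. The Hodge locus of $h$ is a hypersurface of $B$ through the origin, so the Hodge locus of $\bar y$ also meets $B$. At a point $t$ of this locus, $y\in\NS(Y_t)$, and $Y_t$ is projective by Huybrechts' criterion \cite{Huy99}.

The left-hand side of \eqref{eq:chi} is a polynomial in $n$. The right-hand side is a polynomial on each residue class modulo $|\mathcal A|$, so these polynomials all coincide. Comparing the residue classes of $1$ and $0$, and using $q(\bar y)\neq0$, we find
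\[
\sum_{\nu\in C}P\bigl(x-w(c(y)+\nu)\bigr)=\sum_{\nu\in C}P\bigl(x-w(\nu)\bigr)\quad\text{in }\QQ[x].
\]
Expand both sides by Taylor's formula. As $P,P',\dots,P^{(5)}$ are linearly independent, (i) follows.

\smallskip
(ii) Put $Q(x)=\sum_{\nu\in C}P(x-w(\nu))$ and $L=\psi^*\mathcal L_h$. By \eqref{eq:chi} for $t=0$, and since $\bX$ has rational singularities, $\chi(X,L^{\otimes n})=Q(n^2q(h))$. On the hyper-K\"ahler manifold $X$, Nieper's formula \cite[Theorem 5.2]{Nieper} reads
\[
\chi(X,L)=\int_X\exp\Bigl(\sum_{j\geq1}\kappa_j\,T_j\bigl(1+\tfrac12\lambda(L)\bigr)\Bigr).
\]
Here $\kappa_j\in H^{4j}(X,\QQ)$ are the components of $\log\operatorname{td}(X)$, the $T_j$ are the Chebyshev polynomials, and $\lambda$ is a positive multiple of the Beauville--Bogomolov form. We have used the identity $T_{2j}(\sqrt{1+\lambda/4})=T_j(1+\lambda/2)$. Since $T_j$ has the parity of $j$ and $\dim X=10$, the integral is an odd polynomial in $1+\lambda/2$. So $Q$ becomes odd after a translation of the variable.

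Write $u=\langle w\rangle_C-w$ and $z=\frac12(x-\langle w\rangle_C)+4$. Then
\[
\frac{120}{|C|}\,Q(x)=\Bigl\langle\bigl(z+\tfrac u2\bigr)^5-5\bigl(z+\tfrac u2\bigr)^3+4\bigl(z+\tfrac u2\bigr)\Bigr\rangle_C.
\]
As $\langle u\rangle_C=0$, the coefficient of $z^4$ vanishes. Thus $z$ is the translate of $x/2$ in which $Q$ is odd. The coefficient of $z^2$ is $\frac54\langle u^3\rangle_C$, and it must vanish too. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proofMain}

Assume that $G\neq1$, so that $C\neq0$. By Proposition \ref{prop:moments}(ii) and Lemma \ref{lem:fourier}(i), all the $m_i$ are equal to $2$. The exceptional divisors $E_1,\dots,E_k$ are then pairwise orthogonal, and $k\leq21$ by \eqref{eq:rank}.

At most one $s_i$ equals $3$. Indeed, if $s_1=s_2=3$, then $E_1/3$ and $E_2/3$ both generate $\Lambda^\vee/\Lambda$. One of the classes $(E_1\pm E_2)/3$ would lie in $\Lambda$, although its square is $-4/3$. We number the divisors so that $s_i=1$ for $i\geq2$.

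Identify the elements of $\mathcal A=\FF_2^k$ with subsets $I\subset\{1,\dots,k\}$, and put
\[
E_I=\sum_{i\in I}E_i,\qquad W(I)=2w(I)=\sum_{i\in I}s_i.
\]
Then $C=\{I:E_I/2\in\Lambda\}$. Since $c_i(y)\equiv q(y,E_i)\pmod2$, we also have $\Omega^\perp=\{I:E_I/2\in\Lambda^\vee\}$. The group $\Lambda^\vee/\Lambda$ has odd order, whence
\begin{equation}\label{eq:dual}
\Omega^\perp=C.
\end{equation}

Let $I\in C$ be non-empty. The square $q(E_I/2)=-W(I)/2$ is even, so $4$ divides $W(I)$. If $W(I)=4$, then $E_I/2$ has square $-2$ and is the class of an effective divisor $D$. Then $2D$ and $E_I$ are distinct members of the same linear system, which is impossible because $E_I$ is exceptional. As $W(I)\leq k+2\leq23$, we conclude that
\begin{equation}\label{eq:weights}
W(I)\in\{8,12,16,20\}.
\end{equation}
In particular, $|I|\geq6$.

By Proposition \ref{prop:moments}(i), Lemma \ref{lem:fourier}(ii) and \eqref{eq:dual}, any word of $C^\perp$ with at most five elements lies in $C$, and is therefore empty. Together with \eqref{eq:weights}, this is the hypothesis of Lemma \ref{lem:length}. That lemma gives $k\in\{22,23\}$, contradicting $k\leq21$. \qed

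\appendix
\section{Codes}

This appendix contains the two combinatorial lemmas used above.

\subsection{Moments and dual words}

Let $\mathcal A$ and $w$ be as in Notation \ref{not:code}, with arbitrary integers $m_i\geq2$ and $s_i>0$.

\begin{lemma}\label{lem:fourier}
Let $C\subset\Omega\subset\mathcal A$ be subgroups, such that $C$ surjects onto each factor of $\mathcal A$.
\begin{enumerate}[label=(\roman*)]
\item If the third central moment of $w$ on $C$ vanishes, then $m_i=2$ for all $i$.
\item Assume that $m_i=2$ for all $i$, and that for each $j\leq5$ the mean of $w^j$ is the same on all cosets of $C$ in $\Omega$. Then every $I\in C^\perp$ with $|I|\leq5$ lies in $\Omega^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\leq\nu<m$ we have the Fourier expansion
\[
\frac{\nu(m-\nu)}{m}=\frac{m^2-1}{6m}-\sum_{\xi=1}^{m-1}\frac{\exp(2\pi\sqrt{-1}\,\xi\nu/m)}{2m\sin^2(\pi\xi/m)},
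\]
as one checks by taking second differences in $\nu$ and comparing means. Let $e_i$ be the character $\nu\mapsto\exp(2\pi\sqrt{-1}\,\nu_i/m_i)$ of $\mathcal A$. The surjectivity assumption gives
\[
u:=\langle w\rangle_C-w=\sum_{i=1}^k\sum_{\xi=1}^{m_i-1}a_{i,\xi}\,e_i^\xi\qquad\text{with all }a_{i,\xi}>0.
\]
The mean of a character on a subgroup is $0$ or $1$. Hence no cancellation occurs when the product of a power of $u$ with a character is averaged over a subgroup.

(i) If $m_i\geq3$, the expansion of $u^3$ contains the term $e_i\cdot e_i\cdot e_i^{m_i-2}=1$. So $\langle u^3\rangle_C>0$.

(ii) Let $j=|I|$ and $e_I=\prod_{i\in I}e_i$. The expansion of $u^j$ contains $e_I$, so $\langle u^je_I\rangle_\Omega>0$. The character $e_I$ is constant on the cosets of $C$, and $u^j$ has the same mean on each of them. Thus $\langle u^je_I\rangle_\Omega=\langle u^j\rangle_C\,\langle e_I\rangle_\Omega$. It follows that $\langle e_I\rangle_\Omega\neq0$, that is, $I\in\Omega^\perp$.
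\end{proof}

\subsection{The length of the code}

\begin{lemma}\label{lem:length}
Let $k\geq1$, $s_1\in\{1,3\}$ and $s_2=\dots=s_k=1$. Let $C\subset\FF_2^k$ be a linear code such that $W(I)=\sum_{i\in I}s_i$ lies in $\{8,12,16,20\}$ for every non-empty $I\in C$. Assume that every non-empty word of $C^\perp$ has at least six elements. Then $s_1=1$ and $k\in\{22,23\}$.
\end{lemma}
\begin{proof}
Regard the coordinates $\nu_i$ as functions with values in $\{0,1\}$. By the hypothesis on $C^\perp$, a polynomial of degree at most $5$ in the $\nu_i$ has the same mean on $C$ as on $\FF_2^k$. The polynomial
\[
\nu_1\,(W-8)(W-12)(W-16)(W-20)
\]
vanishes on $C$, so its mean on $\FF_2^k$ is zero.

On the set $\{\nu_1=1\}$, write
\[
Z:=2W-28=\delta+\epsilon_1+\dots+\epsilon_{r},\qquad r=k-1,\quad\delta=k+2s_1-29,
\]
where the $\epsilon_j$ are independent and uniformly distributed signs. The mean of $(Z^2-16)(Z^2-144)$ on this set is zero. Since $\langle Z^2\rangle=\delta^2+r$ and $\langle Z^4\rangle=\delta^4+6r\delta^2+3r^2-2r$, we obtain
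\[
\delta^4+(6r-160)\,\delta^2+3r^2-162r+2304=0.
\]
If $s_1=3$, then $r=\delta+22$, and the equation becomes
\[
\delta^4+6\delta^3-25\delta^2-30\delta+192=0.
\]
For $\delta\equiv0,1,\dots,6\pmod7$, the left-hand side is congruent to $3,4,5,1,4,1,3$, so there is no solution. If $s_1=1$, then $r=\delta+26$, and the equation becomes
\[
(\delta+4)(\delta+5)(\delta^2-3\delta+6)=0.
\]
As $\delta=k-27$, we get $k=22$ or $k=23$.
\end{proof}

\begin{remark}
Both lengths occur: shorten the extended binary Golay code at two coordinates or at one. The bound \eqref{eq:rank} is thus exactly what the proof of Theorem \ref{thm:main} needs.
\end{remark}

\end{document}
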